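\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\RR}{\mathbb R}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cH}{\mathcal H}
\newcommand{\dd}{\mathsf d}\newcommand{\qq}{\mathsf q}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Transverse regularity of evolution groups]{On the transverse regularity of evolution groups on Lie groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an elliptic symmetric operator $P$ of order one on a Lie groupoid $G$ with compact base, Lescure and Vassout approximated $e^{-itP}$ by a Fourier integral $G$-operator, with a remainder that is smooth along the orbits and continuous across them. We characterize the groupoids on which $e^{-itP}$ is itself a Fourier integral operator for every $P$: they are those on which every element of $C_c^\infty(G)$ has a smooth convolution exponential. We only assume that the principal symbol is real. A geometric criterion with an optimal growth threshold covers foliations, group actions, and the $b$, edge and fibred corners calculi. In general the remainder obeys no prescribed modulus of continuity, and neither does the heat kernel.
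\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G\rightrightarrows M$ be a Hausdorff Lie groupoid with compact unit space, and let $P$ be a compactly supported classical pseudodifferential $G$-operator of order one. This paper studies the solution of
\begin{equation}\label{eq:cauchy}
(\partial_t+iP)E=0,\qquad E(0)=\delta,
\end{equation}
regarded as a single distribution on $\RR\times G$. When $P$ is elliptic and symmetric, $E(t)=e^{-itP}$ is given by the functional calculus over $C^*_r(G)$. The main theorem of Lescure and Vassout \cite{LV2} then provides a Lagrangian $\Lambda\subset T^*(\RR\times G)$ and a Fourier integral operator $U$ associated with $\Lambda$ such that $E-U$ takes its values in the ideal $\cH^\infty$ of regularizing operators. They also show that elements of $\cH^\infty$ are continuous on $G$ and smooth over each orbit.

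This leaves open the behaviour of $E$ across the orbits, and it is suggested at the end of \cite{LV2} that the result is not optimal on singular spaces. On a closed manifold, $e^{-itP}$ is exactly a Fourier integral operator \cite[Theorem 29.1.1]{H}. We are thus led to the following question.

\medskip
$(\mathcal Q)$ \emph{On which Lie groupoids is $E-U$ smooth, so that $E$ is itself a Fourier integral operator?}
\medskip

The analogous question for the heat kernel is older. Smoothness was proved by Melrose for the $b$-calculus \cite{Me}, by Albin for the edge calculus \cite{Al}, by Heitsch for foliations \cite{He}, and by So for certain boundary groupoids \cite{So1,So2}. For foliations, see also Kordyukov's work on the leafwise wave group and functional calculus \cite{Ko}. So states the problem as \cite[Conjecture 1.6]{So2}, and Bohlen \cite[Section 1]{Bo} records that it is not known whether smoothness always holds.

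We begin with a statement valid on every groupoid. It removes ellipticity and symmetry from the main theorem of \cite{LV2} and adds a pointwise decay estimate. Put $m_0=(\operatorname{rank}AG-\dim M-1)/4$.

\begin{introthm}\label{A}
Assume that the principal symbol of $P$ is real. Then \eqref{eq:cauchy} has a solution $E_P=U+W$, where $U\in I^{m_0}(\RR\times G,\Lambda)$ has $\RR$-proper support and $W$ is continuous. It is unique in the class described in Proposition \ref{prop:E}, and it equals $e^{-itP}$ when $P$ is elliptic and symmetric. For each $T>0$ there is a compact $K\subset G$ such that, for all differential $G$-operators $D_1,D_2$ and some $C=C(T,D_1,D_2)$,
\[
|D_1\star W(t)\star D_2\,(\gamma)|\le C^n/n!\qquad(|t|\le T,\ n\ge1,\ \gamma\notin K^n).
\]
\end{introthm}

Our main result answers $(\mathcal Q)$. The obstruction does not depend on the principal symbol. It is already visible in the algebra $C_c^\infty(G)$.

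\begin{introthm}\label{B}
The following conditions are equivalent.
\begin{enumerate}
\item For every $S\in C_c^\infty(G)$, the function $\exp(S)-\delta=\sum_{n\ge1}S^{\star n}/n!$ is $C^\infty$ on $G$.
\item For all compact sets $K,L\subset G$, every $k$ and every bounded set $B$ of smooth functions supported in $K$, one has $\sup_{n\ge1,\,S\in B}\|S^{\star n}\|_{C^k(L)}/n!<\infty$.
\item For every $P$ with real principal symbol, $E_P-U\in C^\infty(\RR\times G)$. In particular $E_P\in I^{m_0}(\RR\times G,\Lambda)$.
\item For some $P$ with real principal symbol, $E_{P+S}\in I^{m_0}(\RR\times G,\Lambda)$ for all self-adjoint $S\in C_c^\infty(G)$.
\end{enumerate}
\end{introthm}

By (4), the answer is the same if one considers only the elliptic symmetric operators of \cite{LV2}. When these conditions hold, we say that $G$ has the \emph{exponential property}.

To verify the property we introduce numbers $\dd_{k,K}(n)$. They measure how large the $k$-jet of a product of $n$ curves in $G$ can be when the factors and the product all start in a compact set $K$. We call $G$ \emph{moderate} if $\log\dd_{k,K}(n)=o(n\log n)$ for all $k$ and $K$.

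\begin{introthm}\label{C}
Moderate groupoids have the exponential property. If there is a homomorphism from $G$ to a Lie group which is injective on all isotropy Lie algebras, then $G$ is moderate.
\end{introthm}

Theorems \ref{B} and \ref{C} show that $e^{-itP}$ is a Fourier integral operator in the following situations, detailed in Section \ref{sec:main}:
\begin{enumerate}
\item foliation groupoids and action groupoids;
\item source-connected groupoids of the edge, fibred boundary and iterated fibred corners calculi;
\item the $b$-groupoid of a manifold with corners $X$, where the remainder is even smooth on $X_b^2$ and flat at the lateral faces.
\end{enumerate}

One might hope that every groupoid has the exponential property. This is false, and the threshold $n\log n$ is optimal. By a modulus of continuity we mean a concave increasing continuous function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. A function is \emph{$\omega$-continuous} if it has modulus $O(\omega)$ on each compact set.

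\begin{introthm}\label{D}
Let $\omega$ be any modulus of continuity. There exist Hausdorff Lie groupoids with compact base of each of the following kinds.
\begin{enumerate}
\item $G$ is source-connected, $\log\dd_{k,K}(n)=O(n\log n)$ for all $k,K$, and $G$ does not have the exponential property.
\item $G$ carries an elliptic symmetric $P$ such that, for $t$ in a dense $G_\delta$ subset of $\RR$, there is no $U\in I^*(G,\Lambda_t)$ for which $e^{-itP}-U$ is $\omega$-continuous.
\item $G$ is source-connected, and the heat kernel of a Laplacian on $G$ is not $\omega$-continuous for any $t>0$.
\end{enumerate}
\end{introthm}

Thus the transverse continuity obtained in \cite{LV2} cannot be improved without a hypothesis on $G$, and groupoid heat kernels are not always smooth. For the family of groupoids used in Theorem \ref{D}, moderateness is equivalent to the exponential property. We do not know whether this equivalence holds for all groupoids.

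Let us describe the ingredients. The remainder is a Volterra series. This classical device was used for groupoid heat kernels in \cite{He,So1,So2}, and our estimate of iterated convolutions in charts follows the method of So, who works with exponential bounds on the derivatives of the multiplication. A Laplace transform in time reduces the series to powers of single elements of $C_c^\infty(G)$. The converse combines a Baire argument, in the spirit of \cite{MRZ}, with the two constants theorem and an identity that eliminates $P$ from the perturbation series. The counterexamples are families of central extensions, built from the soluble groups of P.~Hall \cite{Ha}.

Section \ref{sec:not} fixes notation and states the results we use from the literature.

\section{Notation and reminders}\label{sec:not}

\noindent\textbf{Convolution.} We trivialize all density bundles by means of a positive density on $AG$, so that
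\[
f\star g(\gamma)=\int_{G^{r(\gamma)}}f(\eta)g(\eta^{-1}\gamma)\,d\eta .
\]
The sign $\star$ is often omitted. For compact $K$, let $\cD_K$ be the Fr\'echet space of smooth functions supported in $K$, with its $C^k$ norms $\|\cdot\|_k$. The $C^k$ seminorm over a compact set $L$ is $\|\cdot\|_{k,L}$. Let $\cA$ be the completion of $C_c(G)$ for the norm
\[
\|f\|_\cA=\max\Big(\sup|f|,\ \sup_x\int_{G_x}|f|,\ \sup_x\int_{G^x}|f|\Big).
\]
It is a Banach algebra, contained in $C_0(G)$ and in $C_r^*(G)$.

\medskip\noindent\textbf{Transversal distributions.} We use the following facts from \cite{LMV} and \cite[Section 4]{LV2}. The compactly supported distributions transversal to $r$ and $s$ form an involutive algebra $\cE'_{r,s}(G)$ with unit $\delta$. It acts continuously, on both sides, on $C_c^\infty(G)$, $C^\infty(G)$ and $\cD'(G)$. The convolution of an element of $C_c^\infty(G)$ with a transversal distribution is smooth. If $r^\sharp,s^\sharp:T^*G\to A^*G$ are the range and source of the cotangent groupoid, a distribution whose wave front set avoids $\ker r^\sharp\cup\ker s^\sharp$ is transversal.

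Applied to $\RR\times G\rightrightarrows\RR\times M$, these facts give the same statements with smooth parameters. A subset of $\RR\times G$ is \emph{$\RR$-proper} if its projection to $\RR$ is proper. A \emph{proper family} is a transversal distribution on $\RR\times G$ with $\RR$-proper support.

\medskip\noindent\textbf{Convolution in time.} We write
\[
(f*g)(t)=\int_0^tf(t-\tau)\star g(\tau)\,d\tau .
\]
This product is associative. If $\|f(t)\|_\cA\le C$ on $[-T,T]$, then $\|f^{*n}(t)\|_\cA\le C^n|t|^{n-1}/(n-1)!$ there. If $f$ is a proper family and $g$ is smooth, then $f*g$ is smooth and $\partial_t(f*g)=f(0)g+(\partial_tf)*g$.

\medskip\noindent\textbf{Fourier integral operators.} An invertible $G$-relation is a conic Lagrangian avoiding $\ker r^\sharp\cup\ker s^\sharp$ on which $r^\sharp$ and $s^\sharp$ are diffeomorphisms onto open sets. By \cite{LV1}, the convolution of compactly supported Fourier integral $G$-operators associated with two such relations is a Fourier integral $G$-operator associated with their product, and the operator orders add. On $\RR\times G$, operator order zero corresponds to the class $I^{m_0}$.

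Let $P\in\Psi^1_{G,c}$ have real homogeneous principal symbol $p_0$, possibly zero, and put $p=p_0\circ r^\sharp$. The Hamiltonian flow $\chi_t$ of $p$ is complete and right invariant. The sets $\Lambda_t=\chi_t(A^*G\setminus0)$ are invertible $G$-relations with $\Lambda_t\Lambda_{t'}=\Lambda_{t+t'}$. Moreover
\[
\Lambda=\{(t,-p(\lambda),\lambda)\ ;\ t\in\RR,\ \lambda\in\Lambda_t\}
\]
is an invertible relation of $\RR\times G\rightrightarrows\RR\times M$ with $\RR$-proper support. These facts are proved in \cite[Sections 7 and 8]{LV2}, and their proofs use only that $p_0$ is real and homogeneous.

\medskip\noindent\textbf{Corners.} In Corollary \ref{cor:alg} and in the last examples of Section \ref{sec:main}, $M$ and $G$ have corners while the fibres of $r$ and $s$ have none, as in \cite{LV2}. For these examples we use only Sections \ref{sec:E} and \ref{sec:jets}, Proposition \ref{prop:volterra}, and the implication (2)$\Rightarrow$(3) of Theorem \ref{B}. There the boundary variables are parameters, and by continuity it suffices to estimate derivatives along curves in the interior.

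\section{Parametrices and the fundamental solution}\label{sec:E}

From now on, $P\in\Psi^1_{G,c}$ has real principal symbol.

\begin{prop}\label{prop:U}
There is $U\in I^{m_0}(\RR\times G,\Lambda)$ with $\RR$-proper support such that $U(0)=\delta$ and $R:=(\partial_t+iP)U$ is smooth. Any two such parametrices differ by a smooth function.
\end{prop}

\begin{proof}
\emph{Small times.} Cover $M$ by finitely many charts of $G$ with coordinates $(x,y)$ in which $s(x,y)=x$ and $M=\{y=0\}$. Write $\delta$ as a sum of terms $\psi(x)\delta(y)$. In such a chart, $P$ acts up to a smooth kernel as a smooth family of pseudodifferential operators in $y$, with real principal symbol $p(x,y,\eta)$ \cite[Section 6]{LV2}.

Lax's geometric optics construction \cite[Chapter VIII, \S3]{Ta} requires no further hypothesis and is smooth in the parameter $x$. For $|t|<2\varepsilon$ it gives
\[
u=\int e^{i\phi(t,x,y,\eta)}a(t,x,y,\eta)\,d\eta,\qquad
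\partial_t\phi+p(x,y,\partial_y\phi)=0,\quad\phi|_{t=0}=y\cdot\eta,
\]
with $a$ of order zero and compactly supported in $(x,y)$, such that $(\partial_t+iP)u$ and $u(0)-\psi(x)\delta(y)$ are smooth. The phase is nondegenerate, because $\phi''_{y\eta}$ is invertible. By Hamilton--Jacobi theory it parametrizes an open part of $\Lambda$. Summing over the charts and adding an element of $C_c^\infty(G)$, we obtain a parametrix $U_0$ for $|t|<2\varepsilon$.

\emph{Regularity.} Do the same for $P^*$, take adjoints and reverse time. This gives $U'$ with $U'(0)=\delta$ such that $R':=\partial_tU'+iU'P$ is smooth. For a proper family $V$,
\begin{equation}\label{eq:left}
\partial_\tau\big(U'(t-\tau)V(\tau)\big)=-R'(t-\tau)V(\tau)+U'(t-\tau)(\partial_\tau+iP)V(\tau).
\end{equation}
Integrating in $\tau$ shows that if $(\partial_t+iP)V$ and $V(t_0)$ are smooth, then $V$ is smooth for $|t-t_0|<2\varepsilon$. By iteration, $V$ is smooth on the whole interval where it is defined. This proves the last assertion.

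\emph{All times.} For $j\in\ZZ$ and $|t-j\varepsilon|<2\varepsilon$, put $U_j(t)=U_0(t-j\varepsilon)U_0(\pm\varepsilon)^{\star|j|}$, where $\pm$ is the sign of $j$. By the composition theorem and the group law of the $\Lambda_t$, we have $U_j\in I^{m_0}(\Lambda)$. Also $(\partial_t+iP)U_j$ is smooth. The families $U_j$ and $U_{j+1}$ agree at one of the times $j\varepsilon$, $(j+1)\varepsilon$, so their difference is smooth. Take $U=\sum\rho_j(t)U_j$, where $(\rho_j)$ is a partition of unity subordinate to the intervals $](j-1)\varepsilon,(j+1)\varepsilon[$.
\end{proof}

Applying the proposition to $P^*$, we may now assume that $U'$ is defined for all times. Note that $U$ is also a parametrix for $P+S$ whenever $S\in C_c^\infty(G)$.

\begin{prop}\label{prop:E}
Problem \eqref{eq:cauchy} has a unique solution $E_P\in U+C(\RR,\cA)$, namely
\begin{equation}\label{eq:series}
E_P=U+W,\qquad W=\sum_{n\ge1}(-1)^nU*R^{*n}.
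\end{equation}
It has the properties stated in Theorem \ref{A}. For $S\in C_c^\infty(G)$,
\begin{equation}\label{eq:dyson}
SE_{P+S}=\sum_{n\ge1}(-i)^{n-1}(SE_P)^{*n}\quad\text{in }C(\RR,\cA).
\end{equation}
\end{prop}

\begin{proof}
The functions $R$ and $U*R$ are smooth with $\RR$-proper support, so the series converges in $C(\RR,\cA)$. For $f\in C(\RR,\cA)$ we have $(\partial_t+iP)(U*f)=f+R*f$. Telescoping gives
\begin{equation}\label{eq:duh}
(\partial_t+iP)E_P=0,\qquad(\partial_t+iP)(E_P*f)=f .
\end{equation}
Suppose that $V\in C(\RR,\cA)$ solves $(\partial_t+iP)V=0$ with $V(0)=0$. Then $V$ is $C^1$ with values in $\cD'(G)$, and \eqref{eq:left} gives $V=-R'*V$. Iterating, we get $V=0$. This proves uniqueness.

Let $K\supset M$ be a compact set containing the supports of $U(t)$ and $R(t)$ for $|t|\le T$. The $n$-th term of $W(t)$ is supported in $K^{n+1}$. For $n\ge2$,
\[
D_1(U*R^{*n})D_2=(D_1U*R)*R^{*(n-2)}*(RD_2),
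\]
whose norm in $\cA$ is at most $C^n/n!$. Outside $K^n$ only the terms of index at least $n$ contribute. This gives the decay estimate.

If $P$ is elliptic and symmetric, apply Duhamel's formula \cite[Theorem 1]{LV2} to $U(t)f$ with $f\in C_c^\infty(G)$. It shows that $\widetilde E(t)=e^{-itP}$ satisfies $\widetilde E=U-\widetilde E*R$. Iterating this identity gives \eqref{eq:series}, so $\widetilde E=E_P$.

Finally, write $E_{P+S}=U+W'$. Then
\[
E_P*(SE_{P+S})=(US)*U+(US)*W'+W*(SU)+W*(SW')\in C(\RR,\cA).
\]
By \eqref{eq:duh} and uniqueness, $E_{P+S}=E_P-iE_P*(SE_{P+S})$. Multiplying on the left by $S$ and iterating gives \eqref{eq:dyson}.
\end{proof}

\section{Convolution powers and Volterra series}\label{sec:powers}

The first lemma turns qualitative smoothness for self-adjoint arguments into uniform estimates for all arguments.

\begin{lem}\label{lem:baire}
Let $K=K^{-1}$ be compact and let $\Omega$ be a manifold. For $n\ge1$, let $F_n:\cD_K\to C(\Omega)$ be a continuous homogeneous polynomial of degree $n$. Assume that $F=\sum F_n$ converges normally on products of a bounded subset of $\cD_K$ and a compact subset of $\Omega$, and that $F(S)$ is smooth whenever $S=S^*$. Then, for every bounded $B\subset\cD_K$, the set $\{F_n(S)\,;\,n\ge1,\ S\in B\}$ is a bounded subset of $C^\infty(\Omega)$.
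\end{lem}

\begin{proof}
We use the following form of the two constants theorem. For $0<\varepsilon<1$ there is $\rho>1$ such that every entire function $g$ satisfies
\begin{equation}\label{eq:two}
\max_{|w|\le1}|g|^2\le\max_{[-\varepsilon,\varepsilon]}|g|\cdot\max_{|w|\le\rho}|g| .
\end{equation}
To see this, let $u$ be the Green function of $\CC\setminus[-\varepsilon,\varepsilon]$ with pole at infinity. Choose $\rho$ with $\min_{|w|=\rho}u\ge2\max_{|w|\le1}u$, and compare $\log|g|$ with an affine function of $u$ by the maximum principle.

Fix a smooth cutoff $\varphi$ supported in a chart of $\Omega$, and let $g_\xi(S)$ be the Fourier transform of $\varphi F(S)$ at $\xi$. The functions $g_\xi$ are continuous, entire on finite dimensional subspaces, and bounded on bounded sets uniformly in $\xi$. Fix an integer $l$. The real Fr\'echet space $X$ of self-adjoint elements of $\cD_K$ is the union of the closed sets
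\[
X_j=\{S\in X\ ;\ |g_\xi(S)|\le j\langle\xi\rangle^{-4l}\text{ for all }\xi\}.
\]
By Baire's theorem, some $X_j$ has an interior point $S_0$.

We may assume that $B$ is invariant under multiplication by $e^{i\theta}$. For $S\in B$, write $S=S_0+S_1+iS_2$ with $S_1,S_2$ in a fixed bounded subset of $X$. There is $\varepsilon>0$, independent of $S$, such that $S_0+w_1S_1+w_2S_2\in X_j$ for $w_1,w_2\in[-\varepsilon,\varepsilon]$. Apply \eqref{eq:two} to $g_\xi(S_0+w_1S_1+w_2S_2)$, first in $w_1$ and then in $w_2$, and evaluate at $(1,i)$. We obtain $|g_\xi(S)|\le C\langle\xi\rangle^{-l}$ uniformly on $B$.

The Fourier transform of $\varphi F_n(S)$ is $\frac1{2\pi}\int_0^{2\pi}e^{-in\theta}g_\xi(e^{i\theta}S)\,d\theta$, so it obeys the same bound. Since $l$ is arbitrary, the lemma follows.
\end{proof}

\begin{cor}\label{cor:12}
Conditions \emph{(1)} and \emph{(2)} of Theorem \ref{B} are equivalent.
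\end{cor}

\begin{proof}
For (1)$\Rightarrow$(2), enlarge $K$ to a symmetric set and apply the lemma to $F_n(S)=S^{\star n}/n!$. Conversely, (2) applied to $2S$ shows that the series for $\exp(S)-\delta$ converges in $C^\infty(G)$.
\end{proof}

Condition (2) controls only powers of one element, whereas $R^{*n}$ involves products of different elements $R(t_j)$. The Laplace transform removes this difficulty.

\begin{prop}\label{prop:volterra}
Assume condition \emph{(2)} of Theorem \ref{B}. If $R$ is smooth on $[0,\infty)\times G$ with $\RR$-proper support, then $\sum_{n\ge1}(-1)^nR^{*n}$ converges in $C^\infty([0,T]\times G)$ for every $T$.
\end{prop}

\begin{proof}
Cutting off $R$ after time $T$ does not change $R^{*n}$ on $[0,T]$. We may therefore assume that $R$ has compact support in time and takes its values in some $\cD_K$. For $\operatorname{Re}\lambda\ge0$, the elements
\[
S_\lambda=\lambda\int_0^\infty e^{-\lambda t}R(t)\,dt=R(0)+\int_0^\infty e^{-\lambda t}\partial_tR(t)\,dt
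\]
form a bounded subset of $\cD_K$. Applying (2) to the elements $2e^TS_\lambda$ gives
\[
\|S_\lambda^{\star n}\|_{k,L}\le C\,n!\,(2e^T)^{-n}.
\]
The Laplace transform of $R^{*n}$ is $\lambda^{-n}S_\lambda^{\star n}$. Hence, for $n\ge j+2$,
\[
\partial_t^jR^{*n}(t)=\frac1{2\pi i}\int_{\operatorname{Re}\lambda=n}e^{\lambda t}\lambda^{j-n}S_\lambda^{\star n}\,d\lambda .
\]
On this line, $\int|\lambda|^{j-n}|d\lambda|\le\pi n^{j+1-n}$. Since $n!\le n^n$, we get $\|\partial_t^jR^{*n}(t)\|_{k,L}\le C\,2^{-n}n^{j+1}$ for $0\le t\le T$.
\end{proof}

\section{Distortion of jets and moderate groupoids}\label{sec:jets}

Embed each manifold under consideration in a Euclidean space. For a germ $c$ of smooth curve at $0\in\RR$, put
\[
|c|_k=\max_{1\le j\le k}|c^{(j)}(0)|^{1/j}.
\]
This quantity is homogeneous of degree one under rescaling of the parameter. By the chain rule, a smooth map $\Phi$ satisfies
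\begin{equation}\label{eq:chain}
|\Phi\circ c|_k\le C|c|_k
\end{equation}
as long as $c(0)$ stays in a fixed compact set.

For compact $K\subset G$, let $\dd_{k,K}(n)$ be the least number $\dd\ge1$ such that
\[
|c_1\cdots c_m|_k\le\dd\,\max_i|c_i|_k
\]
whenever $m\le n$, the germs $c_i$ are composable, and all the points $c_i(0)$ and $c_1(0)\cdots c_m(0)$ lie in $K$. By \eqref{eq:chain}, this number is finite, and a change of embedding alters it by a bounded factor. The partial products may leave $K$, so \eqref{eq:chain} does not yield an exponential bound in $n$.

\begin{prop}\label{prop:multi}
Let $K,L$ be compact and $K'=K\cup K^{-1}\cup L$. For each $k\ge1$ there is $C$ such that, for all $n$ and all $f_1,\dots,f_n\in\cD_K$,
\[
\|f_1\star\dots\star f_n\|_{k,L}\le C^n\,\dd_{k,K'}(n)^k\prod_i\|f_i\|_k .
\]
Consequently, a moderate groupoid satisfies condition \emph{(2)} of Theorem \ref{B}.
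\end{prop}

\begin{proof}
Cover $K$ by finitely many charts $\kappa_a(x,y)$ with $r(\kappa_a(x,y))=x$. A partition of unity gives smooth functions $\psi_a$, compactly supported in these charts, such that for $f\in\cD_K$,
\[
f\star g(\gamma)=\sum_a\int(\psi_a\cdot f)\big(\kappa_a(r(\gamma),y)\big)\,g\big(\kappa_a(r(\gamma),y)^{-1}\gamma\big)\,dy .
\]
Let $F=f_1\star\dots\star f_n$ and let $c$ be a germ of curve in $G$. Iterating the formula expresses $F(c(u))$ as a sum of at most $C^n$ integrals, over sets of $(y_1,\dots,y_{n-1})$ of volume at most $C^n$, of
\[
\prod_{i<n}(\psi_{a_i}\cdot f_i)(c_i(u))\cdot f_n(c_n(u)).
\]
Here $x_0=r\circ c$, while $c_i=\kappa_{a_i}(x_{i-1},y_i)$ and $x_i=s\circ c_i$ for $i<n$, and
\[
c_n=c_{n-1}^{-1}\cdots c_1^{-1}c .
\]
All derivatives of the integrand at $u=0$ vanish unless $c_i(0)\in K$ for all $i\le n$ and $c_i(0)\in\supp\psi_{a_i}$ for $i<n$. We consider only such terms. By \eqref{eq:chain},
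\begin{equation}\label{eq:ci}
|c_i|_k\le C^n|r\circ c|_k\qquad(i<n).
\end{equation}
If $A\ge1$ bounds $|c_i|_k$ for all $i\le n$ in all these terms, Leibniz's rule gives
\begin{equation}\label{eq:leib}
|(F\circ c)^{(j)}(0)|\le C^nA^k\prod_i\|f_i\|_k\qquad(j\le k).
\end{equation}

Now let $c$ be a unit speed line through a point of $L$, in one of finitely many fixed charts. Then $c_n$ is a product of $n$ germs starting in $K'$, and it starts in $K'$ as well. So we can take $A=C^n\dd_{k,K'}(n)$. By polarization, derivatives along such lines control the $C^k$ seminorm. The last assertion follows from $\log n!\sim n\log n$.
\end{proof}

\begin{prop}\label{prop:hom}
Let $h:G\to H$ be a smooth homomorphism to a Lie group which is injective on the isotropy Lie algebras. Then $\dd_{k,K}(n)\le C^n$, with $C$ depending on $k$ and $K$.
\end{prop}

\begin{proof}
The hypothesis says that $(r,h,s):G\to M\times H\times M$ is an immersion. Using local left inverses, we get for $c(0)\in K$
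\begin{equation}\label{eq:imm}
|c|_k\le C\max(|r\circ c|_k,|h\circ c|_k,|s\circ c|_k).
\end{equation}
Let $c=c_1\cdots c_m$ be as in the definition of $\dd_{k,K}$, with $|c_i|_k\le1$. Then $r\circ c=r\circ c_1$ and $s\circ c=s\circ c_m$, so it remains to bound $h\circ c$.

Write $h(c_i(u))=\exp(X_i(u))g_i$ with $X_i(0)=0$, $g_i\in h(K)$ and $|X_i|_k\le C$. Then
\[
h(c(u))=\prod_{i=1}^m\exp\big(\mathrm{Ad}(g_1\cdots g_{i-1})X_i(u)\big)\cdot h(c(0)).
\]
Each exponential factor starts at the identity and has norm at most $C^m$. We apply \eqref{eq:chain} $m-1$ times to the multiplication of $H$ at the fixed point $(e,e)$, and once more to the translation by $h(c(0))\in h(K)$. This gives $|h\circ c|_k\le C^m$, with a larger $C$.
\end{proof}

Together with Corollary \ref{cor:12}, these two propositions prove Theorem \ref{C}. For singular spaces, the required homomorphism can be read off from the Lie algebroid.

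\begin{cor}\label{cor:alg}
Let $G$ be source-connected over a compact manifold with embedded corners $M$, with boundary defining functions $x_1,\dots,x_q$. Suppose that $A^*G$ is spanned at each point by global smooth sections of the form $dg/w$, where $g\in C^\infty(M,\RR)$ and $w$ is a monomial in the $x_i$. Then $G$ is moderate.
\end{cor}

\begin{proof}
Let $\vartheta=dg/w$ be such a section. The functions $x_i\circ r$ and $x_i\circ s$ define the same hypersurface of $G$. Hence $a=(w\circ r)/(w\circ s)$ is smooth and positive. If $\widetilde X$ is the right invariant vector field of $X\in C^\infty(M,AG)$, then
\[
\widetilde X(g\circ r-g\circ s)=(w\circ s)\cdot a\cdot(\vartheta(X)\circ r).
\]
Thus, in a product chart $(x,y)$ for $s$, the values of $g\circ r-g\circ s$ at $(x,y)$ and $(x,y')$ differ by a smooth multiple of $w(x)$. The set of points near which this function is divisible by $w\circ s$ is therefore open and closed in each $s$-fibre. It contains the units, where the function vanishes. So
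\[
F=(g\circ r-g\circ s)/(w\circ s)
\]
is smooth on $G$, and $\widetilde XF=a\cdot(\vartheta(X)\circ r)$.

On the interior, and hence everywhere, we have
\[
a(\gamma\gamma')=a(\gamma)a(\gamma'),\qquad F(\gamma\gamma')=F(\gamma)a(\gamma')+F(\gamma').
\]
So $\left(\begin{smallmatrix}1&F\\0&a\end{smallmatrix}\right)$ is a homomorphism to the affine group. Choose finitely many sections $\vartheta$ spanning $A^*G$. The product of the corresponding homomorphisms is an immersion on each $s$-fibre, and Proposition \ref{prop:hom} applies.
\end{proof}

\section{Central extensions and loss of transverse regularity}\label{sec:counter}

Let $\Gamma$ be a group with a finite symmetric generating set. Denote by $\ell$ the word length, and by $\alpha\in\CC\Gamma$ the sum of the generators. Let $z\in\Gamma$ be central and of infinite order, and put
\[
\dd_z(n)=\max\{|m|\ ;\ \ell(z^m)\le n\}.
\]
Let $\widehat N\to N$ be a principal $\Gamma$-bundle over a closed connected Riemannian manifold, possibly a point. Let $\Pi=(\widehat N\times\widehat N)/\Gamma\rightrightarrows N$ be its gauge groupoid. With $\TT=\RR/2\pi\ZZ$, consider
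\[
\widehat G=\Pi\times\TT_\theta\times\TT_x\rightrightarrows N\times\TT_x .
\]
Here $\TT_\theta$ is a group with normalized Haar measure, and $\TT_x$ is a space of units. The map
\[
\zeta([y,y'],\theta,x)=([y,zy'],\theta+x,x)
\]
is multiplication by a central bisection. It generates a free and proper action of $\ZZ$, since this is already true on $\Pi$. Therefore
\[
G=\widehat G/\zeta^\ZZ\rightrightarrows N\times\TT
\]
is a Hausdorff Lie groupoid, with algebroid $TN\oplus\RR$ and orbits $N\times\{x\}$. It is source-connected if $\widehat N$ is connected.

The push-forward $\qq f=\sum_mf\circ\zeta^m$ is a $*$-homomorphism of convolution algebras. For a function $\phi$ on $\Pi$,
\begin{equation}\label{eq:push}
\qq(\phi\,e^{i\theta})([y,y'],\theta,x)=e^{i\theta}\sum_{m\in\ZZ}\phi[y,z^my']\,e^{imx}.
\end{equation}
Thus regularity in $x$ measures the decay of $\phi$ along the powers of $z$.

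\begin{prop}\label{prop:family}
For this groupoid, $\dd_{k,K}(n)\le C(n+\dd_z(Cn))$, and the following are equivalent:
\begin{enumerate}[(i)]
\item $\log\dd_z(n)=o(n\log n)$;
\item $G$ is moderate;
\item $G$ has the exponential property.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a compact set $\widehat K\subset\widehat G$ whose image contains $K$, and a relatively compact set of representatives of $N$ in $\widehat N$. For representatives $y,y'$, set $\nu[y,gy']=g$. The map $\nu:\Pi\to\Gamma$ is multiplicative and takes finitely many values on each compact set.

Take at most $n$ germs $c_i$ as in the definition of $\dd_{k,K}$, with $|c_i|_k\le1$. Lift them to germs starting in $\widehat K$, and let $\widehat c$ be the product of the lifts. Then $\zeta^{-m}\widehat c(0)\in\widehat K$ for some $m$. Applying $\nu$ gives $\ell(z^m)\le Cn$. The $\theta$-component of $\zeta^{-m}\widehat c$ is $\sum_i\theta_i(u)-mx(u)$, whose derivatives are $O(n+|m|)$. Since $(r,\theta,s)$ is an immersion of $\widehat G$, the bound on $\dd_{k,K}$ follows as in \eqref{eq:imm}. This gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is part of Theorem \ref{C}.

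Assume (iii). Let $O\subset\widehat N$ be an open set which embeds in $N$, and take a real $\psi\in C_c^\infty(O)$ with $\int\psi^2=1$. For $f\in\CC\Gamma$, put
\[
\phi_f[y,gy']=\psi(y)f(g)\psi(y')\qquad(y,y'\in O),
\]
and extend by zero. The map $f\mapsto\qq(\phi_fe^{i\theta})$ is an algebra homomorphism, because $e^{i\theta}$ is an idempotent for convolution on $\TT$. Let $S$ be the image of $\alpha$. By \eqref{eq:push},
\[
(\exp S-\delta)([y,y],0,x)=\psi(y)^2\sum_m(e^\alpha-1)(z^m)\,e^{imx}.
\]
For $m\ne0$, positivity gives $(e^\alpha-1)(z^m)\ge1/\ell(z^m)!$. Smoothness in $x$ therefore implies $|m|^k\le C_k\,\ell(z^m)!$ for every $k$. Hence $\dd_z(n)^k\le C_kn!$ for every $k$, which gives (i).
\end{proof}

We now recall a construction in the style of \cite{Ha}, in which the distortion can be prescribed. Let $\mu(1)=1<\mu(2)<\cdots$ be integers, and let $V=\bigoplus_\ZZ\ZZ$ with basis $(e_i)$. Give $\ZZ\times V$ the group law
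\[
(m,v)(m',v')=\Big(m+m'+\sum_{i<j}\mu(j-i)v_iv'_j,\ v+v'\Big).
\]
The shift $\sigma$ of $V$ acts by automorphisms. Let $\Gamma_\mu=(\ZZ\times V)\rtimes\langle\sigma\rangle$. The element $z=(1,0)$ is central. With $a=(0,e_0)$, we have
\begin{equation}\label{eq:word}
z^{\mu(n)}=a\,\sigma^na\sigma^{-n}\,a^{-1}\,\sigma^na^{-1}\sigma^{-n}.
\end{equation}
In particular, $a^{\pm1},\sigma^{\pm1}$ generate $\Gamma_\mu$, and we use these generators. The word in \eqref{eq:word} has $4n+4$ letters and does not depend on $\mu$.

Conversely, a word of length at most $n$ representing $z^m$ is a product of at most $n$ elements $(0,\pm e_i)$ whose indices differ by at most $n$. Hence
\begin{equation}\label{eq:dz}
\mu(n)\le\dd_z(4n+4),\qquad\dd_z(n)\le n^2\mu(n).
\end{equation}

Fix also a closed hyperbolic surface $\Sigma$ of genus two and a surjection of $\pi_1\Sigma$ onto the free group on $a,\sigma$. For each $\mu$, it defines a connected $\Gamma_\mu$-cover $\widehat\Sigma$.

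\begin{proof}[Proof of Theorem \ref{D}]
(1) Take $\mu(n)=n!$ and $\widehat N=\widehat\Sigma$, and apply \eqref{eq:dz} and Proposition \ref{prop:family}.

For the other two parts, recall that the Fourier coefficients of an $\omega$-continuous function on $\TT$ are $O(\omega(\pi/|m|))$.

(2) Consider the entire functions $c$ with $|c(t)|\le e^{4|t|}$ and $|c^{(4n+4)}(0)|\ge1$. They form a compact family, and none of them vanishes on an interval. So there is $\varepsilon_n>0$ such that $\max_J|c|\ge\varepsilon_n$ for each such $c$ and each closed interval $J\subset[-n,n]$ of length $1/n$. Choose $\mu$ with $n\,\omega(\pi/\mu(n))<\varepsilon_n$ for $n\ge2$.

Take $\Gamma=\Gamma_\mu$, let $N$ be a point, so that $\Pi=\Gamma$, and put
\[
P=-i\partial_\theta+\qq(\alpha\,e^{i\theta}).
\]
This operator is elliptic, symmetric and compactly supported. Its two terms commute, so
\[
e^{-itP}=\delta_t+e^{-it}\,\qq\big((e^{-it\alpha}-1)e^{i\theta}\big).
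\]
Here $\delta_t$ is the Dirac measure on the circle $\{\theta=t\}$ in the component $\{e\}\times\TT^2$ of $G$. The Lagrangian $\Lambda_t$ lies over this circle, so every $U\in I^*(G,\Lambda_t)$ is smooth away from it.

Restrict $e^{-itP}$ to a circle $\{\theta=\theta_0\}$ with $\theta_0\ne t$ in $\TT$. By \eqref{eq:push}, its Fourier coefficient of index $\mu(n)$ has modulus $|c_n(t)|$, where $c_n(t)=e^{-it\alpha}(z^{\mu(n)})$. We have $|c_n(t)|\le e^{4|t|}$ for complex $t$, and \eqref{eq:word} gives
\[
|c_n^{(4n+4)}(0)|=\alpha^{4n+4}(z^{\mu(n)})\ge1 .
\]
By the choice of $\mu$, each open set
\[
\bigcup_{n\ge n_0}\{t\in\RR\ ;\ |c_n(t)|>n\,\omega(\pi/\mu(n))\}
\]
is dense. If $t$ lies in all of them, the restriction is not $\omega$-continuous, and subtracting a smooth function does not change this.

(3) Let $k_t$ be the heat kernel of the hyperbolic plane, and fix a point $\widetilde y$ in it. Let $w_n\in\pi_1\Sigma$ be a lift of the word \eqref{eq:word}. The numbers
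\[
\varepsilon'_n=\min_{1/n\le t\le n}e^{-t}k_t(\widetilde y,w_n\widetilde y)
\]
are positive and independent of $\mu$. Choose $\mu$ with $n\,\omega(\pi/\mu(n))<\varepsilon'_n$ for $n\ge2$. Take $\widehat N=\widehat\Sigma$ and the Laplacian of the product metric on $T\Sigma\oplus\RR$.

On a Riemannian quotient, the heat kernel is the sum of the upstairs kernel over the deck transformations. The heat kernel of $G$ is therefore
\[
\qq\Big(\widehat k_t\cdot\sum_{j\in\ZZ}e^{-tj^2}e^{ij\theta}\Big),
\]
where $\widehat k_t$ is the heat kernel of $\widehat\Sigma$. Let $y$ be the image of $\widetilde y$. On the torus $\{[y,y]\}\times\TT^2$, the coefficient of $e^{i\theta}e^{i\mu(n)x}$ is
\[
e^{-t}\,\widehat k_t(y,z^{\mu(n)}y)\ge e^{-t}k_t(\widetilde y,w_n\widetilde y).
\]
For each $t>0$, this exceeds $n\,\omega(\pi/\mu(n))$ for all large $n$. So the heat kernel is not $\omega$-continuous.
\end{proof}

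Observe that $\widehat G$ satisfies Proposition \ref{prop:hom} with $h=\theta$. The exponential property is therefore not determined by the Lie algebroid.

\section{The fundamental solution as a Fourier integral operator}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{B}]
The equivalence (1)$\Leftrightarrow$(2) is Corollary \ref{cor:12}, and (3)$\Rightarrow$(4) is immediate.

(2)$\Rightarrow$(3). Each $R^{*n}$ is smooth on $\RR\times G$. Apply Proposition \ref{prop:volterra} to $R(t)$ and to $-R(-t)$. It shows that $Y=\sum_{n\ge1}(-1)^nR^{*n}$ converges in $C^\infty(\RR\times G)$. Since $U$ is a proper family, $E_P-U=U*Y$ is smooth.

(4)$\Rightarrow$(2). Write $E=E_P$. For self-adjoint $S\in C_c^\infty(G)$, the distribution $E_{P+S}$ has its wave front set in $\Lambda$. It is thus transversal, and $SE_{P+S}$ is smooth on $\RR\times G$. The linear map $S\mapsto SE$ is continuous from each $\cD_K$ to $C(\RR,\cA)$. By \eqref{eq:dyson}, Lemma \ref{lem:baire} applies with $\Omega=\RR\times G$ and $F_n(S)=(-i)^{n-1}(SE)^{*n}$. We conclude that for every compact $K'$ and every bounded $B'\subset\cD_{K'}$,
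\begin{equation}\label{eq:bdd}
\sup_{n\ge1}\ \sup_{S\in B'}\ \sup_{0\le t\le1}\|(SE)^{*n}(t)\|_{k,L}<\infty .
\end{equation}

It remains to eliminate $E$. Let $S$ range over a bounded set $B\subset\cD_K$, and put
\[
S'=iSP,\qquad f_0=SE,\qquad f_1=S'E .
\]
The elements $S+wS'$, with $|w|=1$, form a bounded subset of some $\cD_{K'}$. Expand
\[
(f_0+wf_1)^{*n}=\sum_{j=0}^nw^jc_{n,j}.
\]
By \eqref{eq:bdd} and Cauchy's formula, $\|c_{n,j}(t)\|_{k,L}\le C$ for $0\le t\le1$, uniformly in $n$, $j$ and $S\in B$.

Let $(Jf)(t)=\int_0^tf(\tau)\,d\tau$. Since $\partial_tf_0=-iSPE=-f_1$ and $f_0(0)=S$, the function $f_0+Jf_1$ is constant and equal to $S$. Moreover $J(f*g)=(Jf)*g=f*(Jg)$. Therefore
\[
\frac{t^{n-1}}{(n-1)!}\,S^{\star n}=(f_0+Jf_1)^{*n}(t)=\sum_{j=0}^n(J^jc_{n,j})(t).
\]
At $t=1$, the $j$-th term on the right has seminorm at most $C/j!$. Hence $\|S^{\star n}\|_{k,L}\le eC\,(n-1)!$ on $B$, which proves (2).
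\end{proof}

We finish with the groupoids to which Theorems \ref{B} and \ref{C} apply. In each case, for every $P\in\Psi^1_{G,c}$ with real principal symbol, $E_P$ belongs to $I^{m_0}(\RR\times G,\Lambda)$. For pair groupoids and Lie groups there is a single orbit, and for elliptic symmetric $P$ the conclusion is already contained in \cite{LV2}.

\medskip\noindent\textbf{Foliations and actions.} If the isotropy groups are discrete, Proposition \ref{prop:hom} applies with $H$ trivial. This covers the Hausdorff holonomy and monodromy groupoids of compact foliated manifolds, the setting of \cite{He,Ko}. For an action groupoid $H\ltimes M$, take for $h$ the projection to $H$.

\medskip\noindent\textbf{Edges and fibred corners.} Near a fibred boundary, let $x$ be the defining function, $y$ base coordinates and $z$ fibre coordinates. The dual algebroid is spanned by $dx/x,\ dy/x,\ dz$ in the edge case, and by $dx/x^2,\ dy/x,\ dz$ in the fibred boundary case. For iterated fibred corners \cite[Sections 1 and 2]{DLR}, it is spanned by
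\[
\frac{dx_i}{x_iw_i},\qquad\frac{dy_i}{w_i},\qquad dz,\qquad\text{where }w_i=\prod_{H_j\ge H_i}x_j .
\]
These forms can be chosen globally. Use the iterated fibred tube system constructed in \cite{DLR}, take for $y_i$ functions on the base of $H_i$ pulled back to its tube, and cut them off by a function of $x_i$. Then $x_i$ and $y_i$ are constant on the fibres of every $H_j\ge H_i$, which gives the required divisibility. Corollary \ref{cor:alg} thus applies to every source-connected Hausdorff groupoid with one of these algebroids.

\medskip\noindent\textbf{The $b$-calculus.} Let $X$ be a compact manifold with embedded corners and boundary defining functions $x_1,\dots,x_q$. Let $G_b$ be the complement of the lateral faces in $X_b^2$. Proposition \ref{prop:hom} applies to
\[
h=\big(\log(x_i\circ r/x_i\circ s)\big)_i:G_b\to\RR^q .
\]
The last section of \cite{LV2} obtains neither smoothness of the error on $G_b$ nor an extension to $X_b^2$. For compactly supported $P$, both hold.

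\begin{cor}
For $P\in\Psi^1_{G_b,c}$ with real principal symbol, $E_P-U$ extends to a smooth function on $\RR\times X_b^2$ which vanishes to infinite order at the lateral faces.
\end{cor}

\begin{proof}
Let $f_1,\dots,f_n\in\cD_K$. Their convolution is supported in $K^n$, where $|h|\le Cn$. Let $c$ be a unit speed line through a point of $K^n$, in one of finitely many fixed charts of $X_b^2$. Then $|r\circ c|_k$ and $|s\circ c|_k$ are bounded.

Up to a smooth function, $h_i$ is the difference of the logarithms of the defining functions of two disjoint lateral faces. Hence $|h\circ c|_k\le Ce^{|h(c(0))|}\le C^n$. Since $h$ is additive, \eqref{eq:ci} and \eqref{eq:imm} allow us to take $A=C^n$ in \eqref{eq:leib}. Thus
\[
\|f_1\star\dots\star f_n\|_{C^k(X_b^2)}\le C^n\prod_i\|f_i\|_k .
\]

Write the $n$-th term of \eqref{eq:series} as $\pm(U*R)*R^{*(n-1)}$. For $|t|\le T$ and $n>j$, its $j$-th time derivative has $C^k(X_b^2)$ norm at most $C^n/(n-j-1)!$. The series therefore converges in $C^\infty(\RR\times X_b^2)$. For bounded times each term vanishes near the lateral faces, so the sum is flat there.
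\end{proof}

\end{document}
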